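# Size of the Causal Unit of Rotors in an Excitable Medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rotors are candidate drivers of atrial fibrillation, and simulations have suggested that a medium containing them has an intermediate scale at which effective information is largest. We prove that such a scale exists, and determine its order, in the Greenberg–Hastings model with a large even number $\kappa$ of states on an $n\times n$ lattice. We maximize effective information over all descriptions that assign one bit to each $\ell\times\ell$ block. At every lag of at least $3\kappa$, the maximum occurs at a block area of order $\kappa/\log\kappa$, where causal emergence is of order $n^2\log\kappa/\kappa$ bits. As a function of the lag, the best attainable causal emergence changes sign at $(1+o(1))\kappa$. If $r$ of $K$ larger blocks are given a rotor, causal emergence equals $\log\binom Kr$ up to an exponentially small error per cell. At the peak a block is too small to hold a rotor, so in this model the causal unit is distinct from the driver.

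## I. Introduction

A cardiac cell that is not excited again soon returns to rest and retains nothing of its past. Any lasting effect of an intervention on an excitable tissue must therefore be collective. Rotors, the centers of spiral waves, sustain collective activity and have been targeted in the treatment of atrial fibrillation (Narayan et al., 2012). Effective information ($EI$) offers a way to ask at what scale their effects are best described. It measures how much a uniformly random intervention determines about a later state, and its gain under coarse-graining is called *causal emergence* ($CE$) (Hoel et al., 2013).

Ashikaga et al. (2017) applied this idea to a simulated FitzHugh–Nagumo medium. They reported that $EI$ peaks at an intermediate spatiotemporal scale and that $CE$ grows with the number of rotors. Their computation leaves both claims open, for two reasons. First, as described in the preprint, the cause is a sequence of random numbers generated separately from the simulation that supplies the effect. The two are then independent, and a positive estimate of their mutual information reflects finite-sample bias. Second, they coarse-grain a binary lattice by decimation. A uniform intervention on the retained cells, with the discarded cells left uniform, is the uniform intervention on the whole lattice. By the data processing inequality, decimation cannot increase $EI$. A true gain requires macrostates of unequal size (cf. Hoel, 2017).

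Later work has not settled the question. Liu et al. (2024) solved the optimization of $CE$ for linear stochastic systems, which have no rotors. Chen (2025) assumed a decay law for the macroscopic response of a lattice system and showed that a lower bound on $EI$ per block has an interior maximum, without a matching upper bound. Agostinelli et al. (2026) found informative scales in modular networks, using observational measures. We know of no earlier proof of a peak in an excitable medium.

Here we prove both claims for the standard automaton model of excitable tissue, using actual interventions and optimizing over all binary block descriptions. The closest mathematical work is that of Fisch et al. (1993). They showed through percolation that spiral cores are exponentially rare in this model under a uniformly random initial state. We extend their approach to the initial states produced by an arbitrary block intervention, and we give a construction that matches the resulting bound.

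## II. Methods

Logarithms are to base 2, and $h$ is the binary entropy function. The letters $c$ and $C$ denote positive absolute constants that may change from line to line. Throughout, $\kappa$ is even and larger than an absolute constant, and $n\ge\kappa$ is a power of two.

### A. Model of spiral waves

We use the model of Greenberg and Hastings (1978) on the lattice $\{1,\dots,n\}^2$, with nearest-neighbor coupling and free boundary. At time $s$, each cell $v$ has a state $X_s(v)\in\{0,\dots,\kappa-1\}$. State 0 is rest, state 1 is excitation, and the other states are refractory. A cell that is not at rest advances by one modulo $\kappa$. A resting cell becomes excited if a neighbor is excited, and otherwise stays at rest.

A cell *fires* when it is in state 1. A cell that fires at time $s$ is next at rest at time $s+\kappa-1$. A cell with initial state $x\ge1$ is first at rest at time $\kappa-x$.

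A set of cells is *locked* if each member has a neighbor in the set whose state is one higher modulo $\kappa$. An edge is *smooth* if the states at its ends differ by $0$ or $\pm1$ modulo $\kappa$. The following facts are classical (Greenberg et al., 1980; Fisch et al., 1991, 1993).

**Lemma 1.**

(i) A firing at time $s$ is the end of a *chain*, that is, a path $v_0,\dots,v_s$ in which $v_i$ fires at time $i$. If $s<\kappa$, these cells are distinct, and for $i\ge1$ the initial state of $v_i$ is one of the $i$ values $0,\kappa-1,\dots,\kappa-i+1$.

(ii) Every cell of a locked set advances by one at every later step, whatever happens outside the set.

(iii) A smooth edge remains smooth.

*Proof.* (i) A cell firing at time $i\ge1$ was at rest at time $i-1$ and had an excited neighbor then. Successive firings of a cell are at least $\kappa$ steps apart. (ii) Each resting member has an excited neighbor, so all members advance and their differences are preserved. (iii) The difference can change only if one end is at rest. The pairs $(0,0)$, $(0,1)$ and $(\kappa-1,0)$ all lead to smooth pairs. ∎

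A *rotor* is a loop $\gamma_0,\dots,\gamma_{\kappa-1}$ of distinct cells along which the state decreases by one at each step, modulo $\kappa$. It has topological charge $\pm1$, and it is locked, so it persists forever. It is the discrete form of a reentrant circuit one wavelength long (Allessie et al., 1977).

We fold such loops as follows. In a $w\times b$ array of unit squares whose corners are cells, take the bottom row and the odd-numbered columns. Removing squares from the tops of the columns gives a *comb* with any number $a$ of squares in the range
$$w\le a\le w(b+1)/2. \tag{1}$$
The boundary of the comb is a simple loop of length $2a+2$. Its $a-1$ internal edges are chords of that loop. We always take $a=\kappa/2-1$, so that the loop has length $\kappa$.

### B. Renormalization group

The spatial scales are $\ell=1,2,4,\dots,n$. At scale $\ell$ the lattice is divided into $K=(n/\ell)^2$ square blocks. A *description* $g$ gives each block $B$ a nonconstant map $g_B$ from the configurations of $B$ to the *labels* $\{0,1\}$. The maps are arbitrary and may depend on $B$. The temporal scale is the lag $t$ between cause and effect.

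### C. Effective information

Following Hoel et al. (2013), we choose the labels $M=(M_B)$ independently and uniformly. Each block is then set, independently, to a uniformly random configuration with its chosen label. With $Y_B=g_B(X_t|_B)$, we define
$$EI_t(g)=I(M;Y),\qquad \mathcal E_t(\ell)=\max_{g\text{ at scale }\ell}EI_t(g)\le (n/\ell)^2 .$$
The microscopic value is $EI_t^{\rm mic}=I(X_0;X_t)$ with $X_0$ uniform. Causal emergence is
$$CE_t(g)=EI_t(g)-EI_t^{\rm mic}.$$

We use two elementary bounds. Suppose that $P(X_s(v)\ne0)\le p$ for every $v$. A cell that is away from rest with probability $q$ has entropy at most $h(q)+q\log\kappa$, and $h(q)\le2\sqrt q$. Since $X_s$ determines all later states, both the microscopic and the macroscopic effective information satisfy
$$EI_t\le H(X_s)\le n^2(2+\log\kappa)\sqrt p\qquad(t\ge s). \tag{2}$$
Next, suppose that $P(Y_B\ne M_B)\le\delta\le1/2$ for $K'$ of the blocks. Fano's inequality gives
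$$I(M;Y)\ge H(M)-K'h(\delta)-(K-K'). \tag{3}$$

We also use two results on independent site percolation on $\mathbb Z^2$. Its critical probability is at least $0.556$ (van den Berg and Ermakov, 1996). Below the critical probability, the size of the cluster $\mathcal C$ of a given site has an exponential tail (Antunović and Veselić, 2008). Hence there is an $\alpha\in(0,1]$ such that, at density $0.55$,
$$P(|\mathcal C|\ge k)\le e^{-\alpha k}\qquad(k>0). \tag{4}$$

## III. Results

**Theorem 1 (scale of peak causation).** Let $t\ge3\kappa$.

(a) $EI_t^{\rm mic}\le Cn^2\kappa^2e^{-c\kappa}$, and $\mathcal E_t(\ell)\le Cn^2\kappa^2e^{-c\kappa/\ell^2}$ at every scale.

(b) If $\ell^2\ge32\kappa/\log\kappa$, then $(1-\kappa^{-1/5})(n/\ell)^2\le\mathcal E_t(\ell)\le(n/\ell)^2$.

(c) Every scale $\ell_*$ that maximizes $\mathcal E_t$ satisfies
$$c\,\frac{\kappa}{\log\kappa}\le\ell_*^2\le128\,\frac{\kappa}{\log\kappa},$$
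and the largest causal emergence satisfies
$$\frac{n^2\log\kappa}{256\,\kappa}\le\max_g CE_t(g)\le C\,\frac{n^2\log\kappa}{\kappa}.$$

Section III A proves (a), Sections III B and III C prove (b), and Section III D proves (c).

### A. Evaluation of effective information at fine scales

First we show that no description with small blocks can reliably start a lasting wave.

**Proposition 1.** The bounds in Theorem 1(a) hold for all $t\ge2\kappa$.

*Proof.* Put $\sigma=\lfloor\kappa/400\rfloor$. Call a cell *open* if its initial state is $0$, $1$, or one of $\kappa-\sigma+1,\dots,\kappa-1$. Under the uniform law this has probability $\eta=(\sigma+1)/\kappa\le1/200$. By Lemma 1(i), a chain ending at time $\sigma$ consists of $\sigma+1$ distinct open cells.

Call a block *passable* if it contains a path of open cells that touches two different sides of the block. A single open corner cell counts as such a path. A path of this kind that starts on a side, at distance $j$ from the nearer end of that side, has at least $j+1$ cells. For each $j$ there are at most 8 starting positions. Under the uniform law, a block is therefore passable with probability at most
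$$\sum_{j\ge0}8\cdot4^j\eta^{j+1}=\frac{8\eta}{1-4\eta}<0.041 .$$

Now fix any description. In each block, one of the two labels covers at least half of the configurations. Given that label, every event in the block has at most twice its uniform probability. Under the intervention, the blocks are thus passable independently, each with probability at most
$$\tfrac12+\tfrac12\cdot2\cdot0.041<0.55 .$$

Suppose that $\sigma>2\ell^2$ and that $v$ fires at time $\sigma$. Let $B_0,\dots,B_k$ be the successive blocks visited by a chain ending at $v$. More than $\sigma/\ell^2>2$ of them are distinct. If $0<i<k$ and $B_i$ is not passable, the chain enters and leaves $B_i$ through the same side, so $B_{i-1}=B_{i+1}$.

If two consecutive blocks were both not passable, repeating this observation in both directions would confine the chain to those two blocks. This is impossible. Hence the passable blocks in the sequence form a connected set, and every other block in the sequence is adjacent to that set. The set has at least $\sigma/(5\ell^2)$ members, and it contains $B_k$ or a neighbor of $B_k$. By (4),
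$$P(v\text{ fires at time }\sigma)\le5\exp\!\big(-\alpha\sigma/(5\ell^2)\big). \tag{5}$$
If $\sigma\le2\ell^2$, the right side exceeds 1, so (5) holds at every scale.

A cell that is away from rest at time $\sigma+\kappa$ fired after time $\sigma$. Its chain passes at time $\sigma$ through one of at most $9\kappa^2$ cells within distance $\kappa$. A union bound, (5) and (2) now give the estimate for $\mathcal E_t(\ell)$.

For uniform $X_0$, Lemma 1(i) gives directly
$$P(v\text{ fires at time }i)\le 4^i\,i!\,\kappa^{-i-1}\qquad(i<\kappa). \tag{6}$$
At $i=\sigma$ this is at most $100^{-\sigma}$. The same union bound gives the estimate for $EI_t^{\rm mic}$. ∎

### B. Evaluation of effective information at the scale of a rotor

Next we consider blocks large enough to hold a rotor. Circulating excitation is a familiar memory device (e.g., Adamatzky, 2017). What needs proof is that a random block keeps its label while waves from its neighbors pass through it.

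Let $\ell\ge\sqrt\kappa+3$. By (1) with $w=b=\lceil\sqrt\kappa\rceil$, a comb loop of length $\kappa$ fits inside a block without touching the outer layer of cells. Place it at the same position in every block. The *rotor description* gives a block label 1 exactly when this loop is a rotor, of either chirality.

**Proposition 2.** In the rotor description, for every macrostate $\mu$, every block $B$ and every $t\ge0$,
$$P(Y_B\ne\mu_B\mid M=\mu)\le Ce^{-c\kappa}.$$

*Proof.* Label 1 is permanent by Lemma 1(ii). Label 0 covers more than half of the configurations, so given label 0 every event in $B$ has at most twice its uniform probability.

The loop has $\kappa/2-2$ chords, and in a rotor none of them is smooth. Associate with each chord its two ends and their six other neighbors. All eight cells lie in $B$. Each such set meets a bounded number of the others, so we can select $c\kappa$ chords whose sets are disjoint.

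For a selected chord, consider the event that both ends start in states above $3\kappa/4$ and the six neighbors start in $\{2,\dots,\kappa/2\}$. Under the uniform law these events are independent, and each has probability at least $5^{-2}3^{-6}$. Given label 0, at least one therefore occurs with probability at least $1-Ce^{-c\kappa}$.

On such an event, none of the six neighbors fires before time $\kappa/2$, whatever happens elsewhere. Both ends of the chord are thus at rest at time $\lfloor\kappa/4\rfloor$, and the chord is smooth from then on. Since a rotor would persist, the loop is never a rotor. ∎

By (3), this proves Theorem 1(b) for $\ell\ge\sqrt\kappa+3$.

### C. Evaluation of effective information below the scale of a rotor

A block with fewer than $\kappa$ cells cannot hold a rotor. It can still hold a bit permanently if a rotor elsewhere paces it.

**Proposition 3.** Suppose that $\ell^2\ge32\kappa/\log\kappa$ and $\ell<\sqrt\kappa+3$. There is a description with $EI_t\ge(1-\kappa^{-1/5})K$ for all $t\ge3\kappa$.

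A few blocks, called generators, will jointly form rotors. In all the other blocks, called readers, label 1 will keep a small wall refractory until the first wave from a rotor has passed around it. The delay caused by the wall is then locked in.

*Proof.* Set
$$T=\ell^2/8,\qquad D=\ell^2/32,\qquad m=\lceil2\kappa/\ell^2\rceil,\qquad J=\lceil\kappa^{1/4}\rceil .$$
Then $2^m\le\kappa^{1/8}$, $m\ell=O(\sqrt{\kappa\log\kappa})$ and $D\ge\kappa/\log\kappa$. Divide the lattice into $D\times D$ *territories*, each with $\ell/32$ blocks per side. In each of the lowest $J$ rows of blocks of a territory, the leftmost $m$ blocks form a *strip*. The blocks in strips are the generators.

**Step 1: Labels of generators.** Give a strip the coordinates $\{1,\dots,m\ell\}\times\{1,\dots,\ell\}$. By (1) with $w=m\ell-5$ and $b=\ell-5$, it contains a comb loop $\gamma_0,\dots,\gamma_{\kappa-1}$ at distance at least 3 from the outside of the strip. Number the loop so that it begins along the bottom of the comb, with $\gamma_i=(3+i,3)$ for $0\le i\le w$. This initial segment visits all $m$ blocks.

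Consider the pattern in which $\gamma_i$ has state $1-i$ modulo $\kappa$ and every other cell has state 2. A generator has label 1 exactly when it agrees with this pattern. A strip is *complete* if all its blocks have label 1, in which case its loop is a rotor.

**Step 2: Labels of readers.** Give a reader the coordinates $\{1,\dots,\ell\}^2$. Its lower left corner contains a corridor $z_0,\dots,z_6$ and a connected wall of 14 cells, marked #:

```
y=7    .   P   .   .   .
y=6    .   #   #   #   #
y=5    .   #   z6  z5  #
y=4    .   #   #   z4  #
y=3    z0  z1  z2  z3  #
y=2    .   #   #   #   #
      x=1  2   3   4   5
```

A path of $T$ cells starts at $P=(2,7)$ and winds along rows $8,10,12,\dots$, between columns 2 and $\ell-1$. Let $W$ be the union of this path and the wall. Then $W$ avoids the outer layer of the block, and $|W|=T+14\le\kappa/4$. The wall cells are at distances between $T$ and $T+13$ from the far end of the path, measured within $W$.

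Define two sets of configurations of the block.

- In $S$, the far end of the path has state 1, the rest of $W$ is at rest, and every cell outside $W$ has a state in $\{2,\dots,\kappa/2\}$.
- In $R$, the state of $z_2$ exceeds that of $z_6$ by 4 modulo $\kappa$, and every cell not in the outer layer has a neighbor whose state is one higher modulo $\kappa$.

A reader has label 1 exactly when its configuration lies in $S\cup R$.

We have $|S|\ge(\kappa/2-1)^{\ell^2/2}$. To bound $|R|$, specify the states on the outer layer, and for each inner cell a pointer to a neighbor one state higher. Cycles of pointers are disjoint and have lengths divisible by $\kappa$. Since $\ell^2<2\kappa$, there is at most one such cycle, and one state on it determines the remaining states. Thus
$$|R|\le\kappa^{4\ell+1}4^{\ell^2}\le2^{-\ell^2}|S|. \tag{7}$$
In both generators and readers, label 0 covers at least half of the configurations.

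**Step 3: A favorable event.** Fix a reader $B$. Let $U$ be the rectangle formed by the territories that meet the $7\kappa$-neighborhood of $B$ in the maximum norm. It has $O(\kappa^2)$ cells and $O(\log^2\kappa)$ territories. Let $F$ be the event that all of the following hold.

1. Every reader in $U$ with label 1 starts in $S$.
2. The blocks of $U$ with label 0 contain no path $v_0,v_1,v_2$ with $X_0(v_0)=1$, $X_0(v_1)=0$ and $X_0(v_2)\in\{0,\kappa-1\}$.
3. In every incomplete strip of $U$, the first loop cell that lies in a block with label 0 starts in $\{2,\dots,\kappa-m\ell\}$.
4. The territory of $B$ contains a complete strip.

By (7) and the last sentence of Step 2, the four failure probabilities are at most
$$O(\kappa^22^{-\ell^2}),\qquad O(\kappa^{-1}),\qquad O\!\big(J\log^2\kappa\cdot m\ell/\kappa\big),\qquad (1-2^{-m})^J\le e^{-\kappa^{1/8}} .$$
Hence $P(F^c)=O(\kappa^{-1/4}\log^3\kappa)$.

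We show that $Y_B=M_B$ on $F$. To do so, we run the dynamics on $U$ alone. Since influence travels one cell per step, this agrees with the true dynamics up to time $3\kappa$ at all cells within distance $4\kappa$ of $B$.

**Step 4: Firing up to time $\kappa-2$.** On $F$, chains can start in only three kinds of places.

*In a block with label 0.* No cell in the outer layer of a block with label 1 is at rest at time 0 or 1. By Lemma 1(i) and condition 2, such a chain stays in blocks with label 0 and ends by time 1.

*At the far end of the path in a reader with label 1.* The neighbors of $W$ are not at rest before time $\kappa/2$, so the chain stays in $W$. Each cell of $W$ fires once, at the time given by its distance within $W$ from the far end.

*At $\gamma_0$ in a generator with label 1.* In generators with label 1, cells off the loop are first at rest at time $\kappa-2$, and $\gamma_j$ is first at rest at time $j-1$ for $j\ge1$. The chain therefore follows $\gamma_0,\gamma_1,\dots$ in order. In an incomplete strip it reaches the first block with label 0 along the bottom of the comb, before time $m\ell$. It stops there by condition 3.

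Let $\Gamma$ be the union of the loops of the complete strips in $U$. We have shown that only cells of $\Gamma$ fire at time $\kappa-2$.

For $v\notin\Gamma$, let $\rho(v)$ be the time at which $v$ returns to rest after its last firing up to time $\kappa-2$. If it has no such firing, let $\rho(v)$ be the first time it is at rest. The three cases give:

- $\rho\le\kappa$ in blocks with label 0;
- $\rho\le\kappa-2$ in blocks with label 1, off the loops and the sets $W$;
- in a reader with label 1, $\rho\le\kappa+T+12$ on $W$ and $\rho\ge\kappa+T-1$ on the wall.

**Step 5: The paced wave.** For $v\notin\Gamma$, let $\tau(v)$ be its first firing time after $\kappa-2$. Put $L_s=\Gamma\cup\{v:\tau(v)\le s\}$.

For $s\ge\kappa-2$, the set $L_s$ is locked at time $s$ and contains every cell that fires at time $s$. This follows by induction. A new cell firing at time $s+1$ is at rest at time $s$ next to an excited cell of $L_s$, so it can be added to the locked set. Moreover,
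$$\tau(v)\ge\kappa-2+\operatorname{dist}(v,\Gamma), \tag{8}$$
and
$$\tau(v)\le s+1\quad\text{if a neighbor of }v\text{ fires at a time }s\ge\max\{\rho(v),\kappa-2\}. \tag{9}$$

**Step 6: Reading label 0.** Suppose that $M_B=0$. On $B$ we have $\rho\le\kappa$, and (8) gives $\tau\ge\kappa+1$. So all of $B$ is at rest at time $\kappa$, also in the true dynamics. All its edges are smooth from then on.

A configuration with all edges smooth is not in $S$, because there a resting cell of $W$ borders a state in $\{2,\dots,\kappa/2\}$. It is not in $R$, because $z_2$ and $z_6$ have a common neighbor. Hence $Y_B=0$.

**Step 7: Reading label 1.** Suppose that $M_B=1$. Take a complete strip in the territory of $B$. Its cell $\gamma_0$ fires at time $\kappa$, so by (9) its cell $(1,3)$ has $\tau\le\kappa+2$.

From that cell, follow the left edge of the territory, then the bottom edge of the row of blocks containing $B$, and then the left side of $B$ up to $z_0$. This route has at most $2D+2$ steps. Its cells have $\rho\le\kappa$, and they have $\tau\ge\kappa$ by (8). Applying (9) along the route gives
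$$\kappa\le\tau(z_0)\le\kappa+2D+4 .$$
Since $T=4D$, the wall is still refractory at time $\tau(z_0)+6$. The cells $z_1,\dots,z_6$ are at rest from time $\kappa-2$ and can be excited only through the corridor. Therefore $\tau(z_i)=\tau(z_0)+i$. Once both are locked, the state of $z_2$ exceeds that of $z_6$ by 4.

At time $s_1=\kappa+T+12$, every cell of $B$ has recovered and $z_0\in L_{s_1}$. Given $v\in B$, take a path in $B$ from $z_0$ to $v$ with at most $2\ell$ steps. The last cell of this path in $L_{s_1}$ fires during $[s_1,s_1+\kappa)$. Any cells after it have $\tau>s_1\ge\rho$, so (9) gives $\tau(v)\le s_1+\kappa+2\ell\le3\kappa$. Thus $B\subset L_{3\kappa}$, and the configuration of $B$ at time $3\kappa$ lies in $R$.

It remains to pass to the true dynamics. From each cell of $B$, follow the neighbors that caused the firings at the times $\tau$. These times strictly decrease, so $\Gamma$ is reached within $2\kappa+2$ steps. The cells met in this way, together with the loops reached, form a locked set within distance $4\kappa$ of $B$. This set is also locked in the true dynamics at time $3\kappa$. By Lemma 1(ii), the configuration of $B$ stays in $R$ forever. Hence $Y_B=1$.

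**Step 8: Conclusion.** For all $t\ge3\kappa$, each reader has error probability $\delta=O(\kappa^{-1/4}\log^3\kappa)$. The fraction of blocks that are generators is $Jm/(\ell/32)^2=O(\kappa^{-3/4}\log^2\kappa)$. By (3),
$$EI_t\ge K\big(1-O(\kappa^{-1/4}\log^4\kappa)\big)\ge(1-\kappa^{-1/5})K. \qquad∎$$

### D. Spatial and temporal scales of peak causation

*Proof of Theorem 1(c).* Let $\ell_0$ be the smallest scale with $\ell_0^2\ge32\kappa/\log\kappa$, so that $\ell_0^2<128\kappa/\log\kappa$. By part (b),
$$\mathcal E_t(\ell_0)\ge(1-\kappa^{-1/5})(n/\ell_0)^2 .$$
Every larger scale has $\mathcal E_t\le(n/\ell_0)^2/4$. If $\ell^2\le c\kappa/\log\kappa$ with $c$ small enough, part (a) gives $\mathcal E_t(\ell)\le Cn^2\kappa^{-2}$. Neither range can contain a maximizer. The bounds on $CE_t$ follow from the bound at $\ell_0$, from $\mathcal E_t(\ell_*)\le(n/\ell_*)^2$, and from the microscopic bound in part (a). ∎

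Emergence also requires a coarse enough temporal scale, and the threshold is asymptotically sharp.

**Theorem 2 (temporal threshold).** If $t+1<\kappa(1-1/\log\kappa)$, then $CE_t(g)<0$ for every description at every scale. If $t\ge\kappa$, then $CE_t(g)\ge cn^2/\kappa$ for the rotor description at the smallest scale $\ell\ge\sqrt\kappa+3$.

*Proof.* Let $X_0$ be uniform and $t<\kappa-1$. We have $X_t(v)\ge t+1$ exactly when $1\le X_0(v)\le\kappa-1-t$, and in that case $X_0(v)=X_t(v)-t$. Since the initial states are independent,
$$EI_t^{\rm mic}\ge\sum_vI\big(X_0(v);X_t(v)\big)\ge n^2\Big(1-\frac{t+1}{\kappa}\Big)\log\kappa .$$
In the first range this exceeds $n^2$, which bounds $EI_t(g)$ for every $g$.

A cell that is away from rest at time $\kappa$ fired at some time in $[2,\kappa]$. By (6), and by tracing firings after time $\sigma$ back to time $\sigma$, this has probability at most
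$$\sum_{i=2}^{\sigma}4^i\,i!\,\kappa^{-i-1}+9\kappa^2\,100^{-\sigma}=O(\kappa^{-3}).$$
By (2), $EI_t^{\rm mic}=O(n^2\kappa^{-3/2}\log\kappa)$ for $t\ge\kappa$. The stated rotor description has $\ell^2\le9\kappa$, so Proposition 2 and (3) give $EI_t(g)\ge n^2/(18\kappa)$. ∎

### E. Relationship between the number of rotors and causal emergence

Lastly, we fix the number of rotors in the cause. In the rotor description at a scale $\ell\ge\sqrt\kappa+3$, let $M$ be uniform on the macrostates in which exactly $r$ of the $K$ blocks have label 1. Write $EI_t(r)=I(M;Y)$ and $CE_t(r)=EI_t(r)-EI_t^{\rm mic}$.

**Theorem 3 (number of rotors).** For $0\le r\le K$ and $t\ge2\kappa$,
$$\log\binom Kr-Cn^2e^{-c\kappa}\le CE_t(r)\le\log\binom Kr .$$
If $K\le e^{c\kappa}$, then $CE_t(r)$ is strictly increasing for $r\le K/2$ and strictly decreasing for $r\ge K/2$.

*Proof.* Here $H(M)=\log\binom Kr$. Proposition 2 holds for each macrostate separately, so (3) gives
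$$0\le\log\binom Kr-EI_t(r)\le CKe^{-c\kappa}.$$
Proposition 1 bounds the microscopic term, which does not depend on $r$. This proves the first claim.

The second claim is empty for $K=1$, and otherwise $K$ is even. For $r+1\le K/2$,
$$\log\binom K{r+1}-\log\binom Kr=\log\frac{K-r}{r+1}\ge\frac2K .$$
This exceeds the error $CKe^{-c\kappa}$ when $K\le e^{c'\kappa}$ with $c'$ small enough. The range $r\ge K/2$ is symmetric. ∎

## IV. Discussion

### A. Main findings

First, the Greenberg–Hastings medium has a true peak of effective information at a block area of order $\kappa/\log\kappa$. The upper bound covers every binary block description, so the peak does not depend on a particular choice of coarse-graining. Its position is determined to within a bounded number of renormalization steps, uniformly in the lattice size and in all lags $t\ge3\kappa$.

Next, causal emergence first becomes possible at a lag asymptotic to the recovery period. Before that time, individual cells still carry enough of their initial states to outweigh any binary description.

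Lastly, the association between rotors and causal emergence follows the law $\log\binom Kr$. Adding a rotor increases causal emergence until half of the blocks are occupied.

### B. Causal architecture of rotors

The peak arises because lasting activity must be started cooperatively. A wave has to survive for a fixed fraction of the recovery period, and with blocks of area $\ell^2$ it must visit on the order of $\kappa/\ell^2$ blocks to do so. Favorable blocks do not percolate, so this has probability at most $Ce^{-c\kappa/\ell^2}$. However, one rotor can pace a number of blocks that grows as a power of $\kappa$, so a polynomially small probability is enough. The two effects balance when $\kappa/\ell^2$ is of order $\log\kappa$.

This changes the interpretation proposed by Ashikaga et al. (2017), who identified the scale of peak causation with that of the driver. Here a block at the peak has fewer cells than any rotor. In our near-optimal descriptions, the drivers extend over many blocks and occupy a vanishing fraction of the tissue. The information resides in small sites of conduction block that the drivers maintain. Locating the causal units therefore need not locate the driver.

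### C. Limitations

The theorems concern a cellular automaton. We do not prove them for the FitzHugh–Nagumo equations, and we report no simulations. They are asymptotic in $\kappa$, with constants that we have not optimized, so they do not give a length in centimeters.

Proposition 1 uses binary labels and the fact that the site percolation threshold of the square lattice exceeds $1/2$. We make no claim about the peak for larger alphabets or other lattices. The upper bounds survive the removal of any set of edges, but the lower bounds require reliable conduction.

The description in Proposition 3 varies from block to block. If the same map is required in every block, Propositions 1 and 2 still prove an interior peak, but place it only in the range $c\kappa/\log\kappa\le\ell_*^2\le9\kappa$.

### D. Conclusions

In a standard model of excitable tissue, the scale of peak causation and the growth of causal emergence with the number of rotors can both be proved. The optimal binary causal unit contains on the order of $\kappa/\log\kappa$ cells, a logarithmic factor fewer than the smallest rotor.
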